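# Chaotic advection of reacting substances: Exact scaling exponents in arbitrary smooth flows

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the structure-function exponents of reacting chemicals or interacting populations stirred by a smooth flow. The kinetics may be nonlinear and involve any number of species, provided it is uniformly stable. The flow may be closed or open, and need not be hyperbolic, ergodic or periodic. The exponent of each order is given by the root of a joint generalized Lyapunov exponent of stretching and chemical relaxation. We prove that this value is a lower bound for every smooth source, and that it is exact for almost every member of a family of arbitrarily weak time-dependent perturbations of that source. The smooth-filamental transition splits into one transition for each order, and the mean chemical Lyapunov exponent does not suffice to locate them. The hypotheses are verified for a plankton model on a meandering jet.

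## 1 Introduction

Chlorophyll in the ocean and reactive gases in the stratosphere are drawn into filaments by the flows that carry them. Stirring sharpens the contrasts created by large-scale sources, while chemical or biological relaxation erases them. The outcome is measured by the structure functions, the moments of order $q$ of the concentration difference across a distance $\ell$, which scale as $\ell^{\zeta_q}$.

Neufeld et al. (1999) and López et al. (1999) described this competition by two numbers, the Lyapunov exponents $\lambda_F>0$ of the flow and $\lambda_C<0$ of the kinetics. They predicted a smooth pattern for $\lambda_F+\lambda_C<0$, and a filamental one with Hölder exponent $|\lambda_C|/\lambda_F$ for the opposite sign. Their argument assumes hyperbolicity and treats both rates as constants. López et al. illustrated it numerically with plankton on a meandering jet.

For one substance decaying at a constant rate $b$, fluctuations of the stretching were included by Chertkov (1998), Nam et al. (1999) and Neufeld et al. (2000). The last of these obtained, by a saddle-point argument,

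$$\zeta_q=\min\Big\{q,\ \min_{\lambda>0}\frac{qb+G(\lambda)}{\lambda}\Big\},\tag{1}$$

where $G$ is the large-deviation function of the finite-time Lyapunov exponents. They proposed the same description for nonlinear kinetics, with $b=|\lambda_C|$. Hernández-García et al. (2002) treated interacting species without fluctuations, and Tzella and Haynes (2009) added delays. The former left open how to include the fluctuations of the chemical exponent, which are correlated with those of the flow.

The rigorous results known to us cover other ground. Pressure equations give the box dimension or Hölder spectrum of a single scalar driven by a uniformly expanding or hyperbolic map (Bedford, 1989; Otani, 2016; Díaz et al., 2017). Batchelor's law has been proved for inert scalars in particular flows (Bedrossian et al., 2019; Liss and Mattingly, 2026).

Our purpose is to prove a formula for all the $\zeta_q$ that includes the joint fluctuations of stretching and kinetics, for any number of species and without hyperbolicity. Two ideas are borrowed. Polynomial approximation replaces distortion estimates, as in the entropy theory of Yomdin (1987) and Kozlovski (1998). Random parameters exclude accidental cancellations, as in Hunt's (1998) work on Weierstrass functions.

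Section 2 states and proves the general result. Section 3 checks its hypotheses for the plankton model and the jet. Consequences for closed and open flows are drawn in Sects. 4 and 5, and Sect. 6 gives the conclusions.

## 2 General results

### 2.1 Setting and statement

We neglect diffusion. The position $\hat{\mathbf r}\in\mathbb R^d$ and composition $\mathbf C=(C_1,\dots,C_N)$ of a parcel obey

$$\frac{d\hat{\mathbf r}}{dt}=\mathbf v(\hat{\mathbf r},t),\qquad \frac{d\mathbf C}{dt}=\mathbf f(\mathbf C,\hat{\mathbf r},t,u).\tag{2}$$

The scalar $u\in[-1,1]$ describes a perturbation of the source, whose amplitude is contained in $\mathbf f$ and may be arbitrarily small. Compositions lie in a compact convex set $K$ with nonempty interior. We assume:

**(A1)** The functions $\mathbf v$ and $\mathbf f$, and their derivatives of every order in $\mathbf r$, $\mathbf C$ and $u$, are bounded uniformly in time. The dependence on time is piecewise continuous and otherwise arbitrary.

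**(A2)** For every parcel and every history of $u$, the set $K$ is forward invariant. The linearized kinetics contracts by at least $\text{const}\cdot e^{-bt}$ over any time $t$, with uniform constants and $b>0$.

Initial compositions are then forgotten, which defines the long-time field $\mathbf C(\mathbf r,t)$. We observe one species $C_i$ at time $0$ in a window $\Omega$. This is a unit cube of dimension $m\le d$: a transect if $m=1$, an image if $m=2$.

For an open flow we fix a closed active region $U\supset\Omega$ and ask that the incoming fluid carry no fine structure:

**(A3)** If a backward trajectory from $\Omega$ first meets $\partial U$ at the point $\mathbf r_e$ and time $-t$, then $|\mathbf C(\mathbf r,-t)-\mathbf C(\mathbf r_e,-t)|\le\text{const}\cdot|\mathbf r-\mathbf r_e|$ for all $\mathbf r$, with a uniform constant.

For a closed flow we take $U=\mathbb R^d$, and (A3) is empty. Periodic domains are treated by periodic extension.

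A uniform source gives a uniform field, so an exact formula can only hold for typical sources. To define these, we cut the past into slots $[-(n+1)\Delta,-n\Delta]$. Throughout slot $n$, the parcel located at $\mathbf r$ at time $-n\Delta$ receives the value

$$u=\frac{\psi(\mathbf r)}{4d}\sum_{l=1}^d\big(\xi_{n,l}\cos\omega r_l+\xi_{n,d+l}\sin\omega r_l\big),\qquad \xi_n\in[-2,2]^{2d}.\tag{3}$$

Here $\omega>0$ is fixed. The cutoff $\psi\in[0,1]$ has bounded derivatives and equals $1$ within a distance $N\Delta\sup|\mathbf v|$ of $U$. The perturbation is smooth and acts at large scales only. The unperturbed problem is $\xi=0$. "Almost every $\xi$" refers to independent coefficients, uniform on $[-1,1]$.

**(A4)** The derivative of a parcel's composition after $N$ consecutive slots, with respect to its $N$ values of $u$, has a uniformly bounded inverse.

For any kinetics, (A4) is obtained by adding $\sigma u$ to the source of one species per slot, in rotation. The matrix is then $\sigma\Delta(I+O(\Delta))$, so any $\sigma>0$ will do if $\Delta$ is small. If $\mathbf f$ points strictly into $K$, (A2) survives for small $\sigma$.

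With distances in $\Omega$ measured in the maximum norm, define

$$S_q(\ell)=\ell^{-m}\iint_{\mathbf r,\mathbf r'\in\Omega,\ |\mathbf r-\mathbf r'|\le\ell}|C_i(\mathbf r)-C_i(\mathbf r')|^q\,d\mathbf r\,d\mathbf r',\qquad \zeta_q=\liminf_{\ell\to0}\frac{\ln S_q(\ell)}{\ln\ell}.\tag{4}$$

For the parcel that ends at $\mathbf r\in\Omega$ we use the following quantities.

- $X_t(\mathbf r)$ is its position, and $\mathbf c_t(\mathbf r)$ its composition, at time $-t$.
- $J_t(\mathbf r)=\|DX_t(\mathbf r)\|$ is the stretching, with the derivative taken along $\Omega$.
- $F_t(\mathbf r,\mathbf c)$ is the value that $C_i$ would have at time $0$ if the composition at time $-t$ were $\mathbf c$.
- $a_t(\mathbf r)=\max_{\mathbf c\in K}|\nabla_{\mathbf c}F_t(\mathbf r,\mathbf c)|$ is the chemical memory.
- $\chi_t(\mathbf r)$ equals $1$ if the parcel stayed in $U$ during $[-t,0]$, and $0$ otherwise.

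The joint generalized Lyapunov exponent is

$$\Theta(q,s)=\limsup_{t\to\infty}\frac1t\ln I_t(q,s),\qquad I_t(q,s)=\int_\Omega\chi_t\,a_t^q\,J_t^s\,d\mathbf r,\tag{5}$$

and we put

$$s_q=\sup\{s\in[0,q]:\ \Theta(q,s)<0\}.\tag{6}$$

**Theorem.** *Assume (A1)–(A3).*

*(a) For every $\xi$, including $\xi=0$, we have $\zeta_q\ge s_q$ for all $q>0$.*

*Assume also (A4). Then:*

*(b) For almost every $\xi$, we have $\zeta_q=s_q$ for all $q>0$. For each $q$, the lower limit in (4) is almost surely a true limit if $s_q=q$, or if (5) is a true limit for $s$ near $s_q$ and is differentiable in $s$ at $s_q$.*

*(c) For almost every $\xi$, $\Theta$ is unchanged when $a_t$ is replaced by $\tilde a_t=|\nabla_{\mathbf c}F_t(\mathbf r,\mathbf c_t(\mathbf r))|$.*

By (c), the formula involves only the ordinary finite-time Lyapunov exponents of flow and kinetics along the actual trajectories. It applies to each species and each window separately, whether or not the window meets KAM tori.

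### 2.2 Preliminary estimates

We choose the time unit so that $\Delta=1$. Constants implied by $\lesssim$ may depend on $q,s,k,\epsilon,M$, but not on position, time, scale or $\xi$. Let $\Lambda$ bound the first derivatives of the vector field (2), with (3) inserted. Then $a_0=J_0=1$, and for $t\le t'$

$$e^{-\Lambda(t'-t)}\le \frac{J_{t'}}{J_t}\le e^{\Lambda(t'-t)},\qquad e^{-\Lambda t'}\le a_{t'}\lesssim e^{-b(t'-t)}a_t .\tag{7}$$

Variation of constants gives

$$|\nabla_{\mathbf r}F_t(\mathbf r,\mathbf c)|\lesssim\int_0^t a_\tau(\mathbf r)J_\tau(\mathbf r)\,d\tau .\tag{8}$$

By (7), the upper limit in (5) can be taken along any sequence of times with bounded gaps. Also, $\Theta$ is Lipschitz or identically $-\infty$, and $\Theta(q,0)\le-qb$. It is jointly convex by Hölder's inequality. Hence $\Theta(q,s)<0$ for $0\le s<s_q$. If $s_q<q$, then $\Theta(q,s)$ vanishes at $s_q$ and is positive beyond it.

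We use two classical inequalities. On a fixed convex body, in the supremum norm and for $0<j<k$ (Nirenberg, 1959),

$$\|D^jg\|\lesssim\|g\|^{1-j/k}\big(\|g\|+\|D^kg\|\big)^{j/k}.\tag{9}$$

For a nonzero polynomial $\pi$ of degree at most $k$ on a cube $B\subset\mathbb R^p$ (Brudnyi and Ganzburg, 1973),

$$\operatorname{vol}\{x\in B:\ |\pi(x)|\le\theta^k\max_B|\pi|\}\le4p\,\theta\operatorname{vol}B.\tag{10}$$

Call a cube $Q\subset\Omega$ of side $\ell$ *coherent until $t$* if $\ell J_\tau\le1$ on $Q$ for all $\tau\le t$. Let $\mathbf z$ be coordinates that rescale $Q$ to unit size.

**Lemma 1.** *If $Q$ is coherent until $t$, the derivatives of any order $k\ge1$ of $X_t$ and $F_t$ with respect to $(\mathbf z,\mathbf c)$ are $\lesssim e^{\Gamma t}$. The rate $\Gamma=2\Lambda+2$ does not depend on $k$.*

*Proof.* Consider solutions of $\dot w=V(w,t)$, where $V$ has bounded derivatives and $\|DV\|\le\Lambda$. Let them depend on a parameter in a fixed convex body, with bounded first derivatives. Let $w_k(t)$ be the supremum of the $k$th derivative in the parameter, $k\ge2$.

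Differentiating the equation $k$ times gives the term $DV\cdot D^kw$, plus products of two or more derivatives of $w$ whose orders add up to $k$. Applying (9) to $Dw$ gives $w_j\lesssim(1+w_k)^{(j-1)/(k-1)}$. Each product is therefore $\lesssim(1+w_k)^{(k-2)/(k-1)}$. This power is less than one, so $\dot w_k\le(\Lambda+1)w_k+\text{const}$, and

$$w_k(t)\lesssim e^{(\Lambda+1)t}\,(1+w_k(0)).$$

Apply this first to the backward trajectories, for which $w_k(0)=0$. Then apply it to the forward evolution of position and composition from $(X_t,\mathbf c)$. The first derivatives are bounded by coherence, (A2) and variation of constants. ∎

Every cube of side $e^{-\Lambda t}$ is coherent until $t$, so the bounds on $\mathbf c$-derivatives hold at every point. The next lemma takes the place of hyperbolicity.

**Lemma 2.** *Fix $\epsilon,M>0$ and $q,s\ge0$. If $\ell$ is small and $Q$ is coherent until $t\le M|\ln\ell|$, then*

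$$\max_Q a_t^qJ_t^s\lesssim\ell^{-m(1+\epsilon)}\int_Qa_t^qJ_t^s\,d\mathbf r.\tag{11}$$

*Proof.* Let the maximum be attained at $\mathbf r^*$. Choose $\mathbf c$ and unit vectors such that $g_1=\mathbf e\cdot\nabla_{\mathbf c}F_t(\cdot,\mathbf c)$ and $g_2=\mathbf e'\cdot DX_t\,\mathbf e''$ equal $a_t$ and $J_t$ at $\mathbf r^*$. By (7), both values are at least $\ell^{\Lambda M}$.

Take a cube $Q'\subset Q$ of side $\ell^{1+\epsilon}$ containing $\mathbf r^*$. By Lemma 1, on $Q'$ each $g_j$ differs from its Taylor polynomial of degree $k-1$ by $\lesssim\ell^{k\epsilon-1-\Gamma M}$. For large $k$ this is $o(\ell^{\Lambda M})$. By (10), $|g_j|\gtrsim g_j(\mathbf r^*)$ on two thirds of $Q'$, so both bounds hold on one third. Since $a_t\ge|g_1|$ and $J_t\ge|g_2|$, (11) follows. ∎

The same reasoning in parameter space shows that a typical perturbation is nearly as effective as the best ones close to it.

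**Lemma 3.** *Let $\mu$ be a finite measure on a set $Y$. Let $g(y,\xi)$ be a real function of $y\in Y$ and $\xi\in[-2,2]^p$, with $|D_\xi^kg|\le H$. For $0<\eta,\theta<1$, let $g^*(y,\xi)$ be the maximum of $|g(y,\xi')|$ over $|\xi'-\xi|_\infty\le\eta$. If $\xi$ is uniform on $[-1,1]^p$, then with probability at least $1-2\theta$,*

$$\int (g^*)^q\,d\mu\le C_{p,k,q}\,\theta^{-kq}\Big[\int|g|^q\,d\mu+(H\eta^k)^q\mu(Y)\Big].\tag{12}$$

*Proof.* Partition $[-1,1]^p$ into cubes $B$ of side between $\eta/2$ and $\eta$. Let $B^+$ be $B$ enlarged by $\eta$ on each side, and put $h(y)=\max_{B^+}|g(y,\cdot)|$. Then $g^*\le h$ for $\xi\in B$.

For each $y$, Taylor approximation on $B^+$ and (10) give

$$h(y)\lesssim\theta^{-k}\big(|g(y,\xi)|+H\eta^k\big)$$

outside a fraction $\theta$ of the $\xi\in B$. Now use Fubini's theorem and Markov's inequality. Outside a fraction $2\theta$ of $B$, the points $y$ at which this bound fails carry at most half of $\int h^qd\mu$. Integrating over the other points gives (12). ∎

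We call $(\xi_n,\dots,\xi_{n+N-1})$ *block $n$*. Changing it alters $\mathbf c_n$, with bounded derivatives of all orders, but does not alter the function $F_n$.

**Lemma 4.** *Assume (A4). There are $\gamma,\rho_0>0$ with the following property. Let $X_n(\mathbf r)\in U$, $\eta<1$, and let all coefficients lie in $[-1,1]$. A change of at most $\eta$ in block $n$ can move $\mathbf c_n(\mathbf r)$ to any point within a distance $\gamma\eta$. If $\rho=|X_n(\mathbf r)-X_n(\mathbf r')|\le\rho_0$, any point within $\gamma\eta\rho$ can be reached without affecting the parcel $\mathbf r'$.*

*Proof.* For $n\le j<n+N$ we have $\psi(X_j(\mathbf r))=1$, so the $N$ values of $u$ received by the parcel $\mathbf r$ can be changed independently by amounts of order $\eta$.

For the second statement, note that $|X_j(\mathbf r)-X_j(\mathbf r')|$ is comparable to $\rho$. For a suitable $l$, the function $\sin\omega\big(r_l-X_j(\mathbf r')_l\big)$ vanishes at $X_j(\mathbf r')$ and has modulus $\gtrsim\rho$ at $X_j(\mathbf r)$. It is a combination of the modes in (3), with coefficients at most one. Adding multiples of it changes the values received by $\mathbf r$ by amounts of order $\eta\rho$, and leaves those of $\mathbf r'$ fixed.

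In both cases (A4) and the inverse function theorem, with bounded second derivatives, complete the proof. ∎

### 2.3 Proof of (a)

Take $0\le s<s_q$, so that $\sum_nI_n(q,s)<\infty$. Follow a cube $Q$ of small side $\ell$ backwards, up to the first time $T$ at which one of three things happens:

1. $\ell\max_QJ_T=1$;
2. a parcel of $Q$ meets $\partial U$;
3. $T=b^{-1}|\ln\ell|$.

Until $T$ the cube is coherent and $\chi_t=1$ on it. Let $\mathbf r^*$ maximize $J_T$ on $Q$. In the first two cases the compositions $\mathbf c_T(\mathbf r)$, $\mathbf r\in Q$, differ from one another by $\lesssim\ell J_T(\mathbf r^*)$. This follows from the boundedness of $K$ in case 1 and from (A3) in case 2. In case 3 we have $a_T\lesssim\ell$.

Write $C_i(\mathbf r)=F_T(\mathbf r,\mathbf c_T(\mathbf r))$. Move the first argument to $\mathbf r^*$ using (8), and then the second argument to $\mathbf c_T(\mathbf r^*)$. The oscillation of $C_i$ on $Q$ satisfies

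$$\operatorname{osc}_QC_i\lesssim\ell\Big[\max_Q\int_0^Ta_\tau J_\tau\,d\tau+\max_Qa_TJ_T+1\Big].\tag{13}$$

By (7) this is $\lesssim|\ln\ell|\max_{n\le T}\max_Qa_n\,\ell J_n$, with $n$ an integer. Since $\ell J_n\le1$ and $s\le q$, we have $(\ell J_n)^q\le(\ell J_n)^s$. Lemma 2 then gives

$$\ell^m(\operatorname{osc}_QC_i)^q\lesssim|\ln\ell|^q\,\ell^{s-m\epsilon}\sum_n\int_Q\chi_na_n^qJ_n^s\,d\mathbf r .$$

Cover $\Omega$ by such cubes with bounded overlap, so that every pair at distance at most $\ell/2$ lies in one of them. Summing gives $S_q(\ell/2)\lesssim|\ln\ell|^q\ell^{s-m\epsilon}$. Letting $\epsilon\to0$ and $s\to s_q$ proves (a). ∎

### 2.4 Proof of (b)

Fix $q$, a small $\epsilon$ and a large $M$. Since $\ell^mS_q(\ell)$ is monotone, it suffices to consider $\ell=2^{-j}$. Let $\mu_\ell$ be the measure on pairs in (4), and put $g=C_i(\mathbf r)-C_i(\mathbf r')$. Let $g_n^*$ be the maximum of $|g|$ over changes of at most $\eta=\ell^\epsilon$ in block $n$.

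*Step 1: typical increments control the maximal ones.* By Lemma 1, the $k$th derivatives of $g$ with respect to block $n$ are $\lesssim\ell^{-\Gamma M}$ for $n\le M|\ln\ell|$. Apply Lemma 3 conditionally on the other coefficients, with $k$ large and $\theta=j^{-3}$. For each $j$ there are $O(j)$ values of $n$, so the failure probabilities are summable. By the Borel–Cantelli lemma, almost surely,

$$\int(g_n^*)^q\,d\mu_\ell\le\ell^{-\epsilon}\big[S_q(\ell)+\ell^{2q}\big]\tag{14}$$

for all small $\ell$ and all $n\le M|\ln\ell|$.

In the situation of Lemma 4 we can vary $C_i(\mathbf r)$ while $C_i(\mathbf r')$ stays fixed. Therefore

$$g_n^*\ge\tfrac12\operatorname{osc}\{F_n(\mathbf r,\mathbf c):\ |\mathbf c-\mathbf c_n(\mathbf r)|\le\gamma\eta\rho\}.\tag{15}$$

For $n=0$ this gives $g_0^*\gtrsim\eta|\mathbf r-\mathbf r'|$. With (14), $S_q(\ell)\gtrsim\ell^{q+(q+1)\epsilon}$ for all small $\ell$. This settles the case $s_q=q$, including the existence of the limit.

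*Step 2: stretched parcels have neighbours that separate from them.* Let $t\le M|\ln\ell|$ be an integer, and let $\mathbf r$ satisfy

$$\chi_t(\mathbf r)=1,\qquad J_t(\mathbf r)\ge\ell^{-1-4\Lambda\epsilon/b}.$$

Take a cube $Q\subset\Omega$ of side $\ell$ containing $\mathbf r$. Let $n\le t$ be the first integer with $\ell\max_QJ_n\ge\ell^\epsilon$. Then $\ell J_\tau\le e^\Lambda\ell^\epsilon\le1$ on $Q$ for $\tau\le n$, so $Q$ is coherent until $n$. By (7), $\ell^{-4\Lambda\epsilon/b}\le e^{\Lambda(t-n)}$, that is,

$$e^{-b(t-n)}\le\ell^{4\epsilon}.$$

Put $R=\max_Q|X_n-X_n(\mathbf r)|$, so that $R\lesssim\ell^\epsilon$. Lemma 1 and (9) give $\ell^\epsilon\lesssim R^{1-1/k}\ell^{-\Gamma M/k}$. Taking $k$ large, we find $R\ge\ell^{2\epsilon}$ for small $\ell$. The map $X_n$ is 1-Lipschitz in $\mathbf z$. Hence the points $\mathbf r'\in Q$ with $\ell^{2\epsilon}/2\le\rho\le\rho_0$ fill a fraction $\gtrsim\ell^{2m\epsilon}$ of $Q$.

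*Step 3: separated pairs show the full chemical memory.* Evolve all of $K$ along the parcel $\mathbf r$ from time $-t$ to time $-n$. The image contains $\mathbf c_n(\mathbf r)$ and has diameter $\lesssim\ell^{4\epsilon}$. For the points $\mathbf r'$ of Step 2, the ball in (15) has radius $\gtrsim\ell^{3\epsilon}$, so it contains this image. Thus

$$g_n^*\ge\tfrac12\operatorname{osc}_KF_t(\mathbf r,\cdot).$$

Lemma 1 and (9) give $a_t\lesssim(\operatorname{osc}_KF_t)^{1-1/k}e^{\Gamma t/k}$. Since $a_t\ge e^{-\Lambda t}$ and $t\le M|\ln\ell|$, taking $k$ large gives $\operatorname{osc}_KF_t\ge\ell^\epsilon a_t$ for small $\ell$. Together with Step 2,

$$\sum_{n\le M|\ln\ell|}\ell^{-m}\int_{|\mathbf r'-\mathbf r|\le\ell}(g_n^*)^q\,d\mathbf r'\gtrsim\ell^{(2m+q)\epsilon}a_t(\mathbf r)^q .$$

Integrate over $\mathbf r$, use (14), and rename a fixed multiple of $\epsilon$ as $\epsilon$. Almost surely, for every $\epsilon$ and $M$, all small $\ell$ and all integers $t\le M|\ln\ell|$,

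$$S_q(\ell)+\ell^{2q}\ \ge\ \ell^\epsilon\int_{\{J_t\ge\ell^{-1-\epsilon}\}}\chi_t\,a_t^q\,d\mathbf r .\tag{16}$$

*Step 4: choice of scale.* Suppose $s_q<s<q$. Then $\Theta(q,s)>0$, so $I_t(q,s)$ is exponentially large along a sequence of integers $t$. Points with $J_t\le e^{bt}$ contribute $O(1)$, by (7). The others fall into $O(t)$ sets of the form

$$\ell^{-1-\epsilon}\le J_t<(\ell/2)^{-1-\epsilon},$$

with $\ell$ dyadic and $t\le(3/b)|\ln\ell|$. For large $t$ in the sequence, one of these sets contributes at least $1$. At that scale the integral in (16) is $\gtrsim\ell^{s(1+\epsilon)}$. Hence $\zeta_q\le s+(1+s)\epsilon$. Letting $\epsilon\to0$ and $s\to s_q$, and using (a), gives $\zeta_q=s_q$.

Almost surely this holds for all rational $q$. Both sides are nonnegative and concave in $q$, hence continuous, so it holds for all $q>0$.

Finally, suppose $s_q<q$ and the differentiability condition holds, with $\partial_s\Theta(q,s_q)=\lambda$. Convexity gives $\lambda>0$, and $I_t(q,s_q)=e^{o(t)}$. Apply Chebyshev's inequality with exponents slightly above and below $s_q$. It shows that points where $t^{-1}\ln J_t$ lies outside a given neighbourhood of $\lambda$ contribute an exponentially small part of $I_t(q,s_q)$.

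For each small $\ell$, take $t=\lceil(1+2\epsilon)|\ln\ell|/\lambda\rceil$. With the neighbourhood small enough, the remaining points have $\ell^{-1-\epsilon}\le J_t\le\ell^{-1-3\epsilon}$. Then (16) gives $S_q(\ell)\ge\ell^{s_q+O(\epsilon)}$ at every small scale, so the limit exists. ∎

### 2.5 Proof of (c)

Let $\tilde\Theta\le\Theta$ be the exponent formed with $\tilde a_t$. Put $\eta=e^{-\epsilon n}$ and $j=\lceil2\epsilon n/b\rceil$. For large $n$, evolution from time $-n-j$ to time $-n$ maps $K$ into the ball of radius $\gamma\eta$ about $\mathbf c_n(\mathbf r)$. By Lemma 4 and the chain rule, $a_{n+j}\lesssim\tilde a_n^*$ wherever $\chi_n=1$. The star again denotes the maximum over changes of at most $\eta$ in block $n$.

Apply Lemma 3 to the components of $\nabla_{\mathbf c}F_n(\mathbf r,\mathbf c_n(\mathbf r))$, with $d\mu=\chi_nJ_n^s\,d\mathbf r$ and $\theta=n^{-2}$. For large $k$, the error $H\eta^k$ is below $e^{-\Lambda n}\le\tilde a_n$. So almost surely, for large $n$,

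$$I_{n+j}(q,s)\lesssim n^{2kq}\,e^{s\Lambda j}\int_\Omega\chi_n\tilde a_n^qJ_n^s\,d\mathbf r .$$

The times $n+j$ have bounded gaps, so $(1+2\epsilon/b)\,\Theta\le\tilde\Theta+2s\Lambda\epsilon/b$. Let $\epsilon\to0$, and pass from rational $(q,s)$ to all values by continuity. ∎

## 3 The plankton and the jet models

López et al. (1999) used the jet with streamfunction

$$\phi=1-\tanh\frac{y-B(t)\cos\vartheta}{\big(1+k_0^2B(t)^2\sin^2\vartheta\big)^{1/2}},\qquad\vartheta=k_0(x-c_0t),$$

where $k_0=2\pi/L_x$ and $B(t)$ oscillates periodically. The velocity and all its spatial derivatives are bounded, which is all that the theorem asks of the flow. For the closed jet we take $\omega=k_0$ and $\psi=1$ in (3).

Their kinetics, taken from Abraham (1998), couples a carrying capacity $C$ to phytoplankton $P$ and zooplankton $Z$. With their parameter values, and a perturbation of the nutrient supply alone, it reads

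$$\dot C=\alpha\,(C_0(\mathbf r)+\sigma u-C),\qquad\dot P=P\Big(1-\frac PC-Z\Big),\qquad\dot Z=Z(P-2Z).\tag{17}$$

Here $C_0=1+0.2\sin(2\pi x/L_x)\sin(2\pi y/L_y)$, and we take $0<\sigma\le0.01$.

*Stability.* The signs of (17) on its faces show that the box

$$K:\quad 0.79\le C\le1.21,\quad0.4\le P\le0.98,\quad0.2\le Z\le0.49$$

is forward invariant. The relative variations $p=\delta P/P$ and $z=\delta Z/Z$ obey

$$\frac d{dt}\begin{pmatrix}p\\z\end{pmatrix}=\mathsf M\begin{pmatrix}p\\z\end{pmatrix}+\begin{pmatrix}P\,\delta C/C^2\\0\end{pmatrix},\qquad\mathsf M=\begin{pmatrix}-P/C&-Z\\P&-2Z\end{pmatrix}.\tag{18}$$

In the norm $(2p^2+z^2)^{1/2}$, the matrix $\mathsf M$ contracts at rate $0.26$ provided that the form

$$2\,(P/1.21-0.26)\,p^2-(P-2Z)\,pz+(2Z-0.26)\,z^2$$

is nonnegative. It is affine in $(P,Z)$, so we need only check the four corners. The diagonal coefficients are positive, and at two corners $P=2Z$. At the other two, $(P-2Z)^2=0.3364$, while four times the product of the diagonal coefficients exceeds $0.40$ and $0.61$ respectively. Since $\delta C$ decays at rate $\alpha$, (A2) holds for every $\alpha>0$.

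*Condition (A4).* A unit impulse in $C$ produces, a short time $\tau$ later,

$$(\delta C,p,z)=\Big(1,\ \frac{P}{C^2}\tau,\ \frac{P^2}{2C^2}\tau^2\Big),$$

with relative errors $O(\tau)$. After its rows are rescaled, the matrix in (A4) therefore tends uniformly, as $\Delta\to0$, to the matrix with entries $\int_j^{j+1}\tau^l\,d\tau$, $j,l=0,1,2$. This is nonsingular, because a quadratic with zero mean on three adjacent intervals has three zeros. So (A4) holds for small $\Delta$, and the theorem applies for every $\alpha>0$.

*Memory of each species.* For $C$ we have $a_t=e^{-\alpha t}$. For $P$ and $Z$, (18) gives $a_t\lesssim e^{-\alpha t}$ whenever $\alpha\le0.25$. We now prove the reverse bound for $\alpha\le0.025$, which includes the filamental case of López et al.

In this range $|\dot C|\le0.0105$. Along the long-time solution, $(\dot P/P,\dot Z/Z)$ is a bounded solution of (18) with $\delta C=\dot C$. Hence $h=P-2Z$ satisfies

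$$|h|\le\sqrt2\cdot\frac{0.98}{0.79^2}\cdot\frac{0.0105}{0.26}<0.09 .$$

Perturb only $C$ at time $-t$, and write $(p,z)=\nu\,\delta C\,(1+e_1,1+e_2)$ with $\nu=2/[C(2+C)]$. Equation (18) becomes

$$\dot{\mathbf e}=(\mathsf M+\tilde\alpha)\mathbf e+(\tilde\alpha+h/2,\ \tilde\alpha+h),\qquad\tilde\alpha=\alpha-\dot\nu/\nu .$$

Here $|\tilde\alpha|\le0.025+0.0105\,(1/0.79+1/2.79)<0.043$. The forcing has norm below $0.183$, and the contraction rate is at least $0.217$. For large $t$ the norm of $\mathbf e$ at time $0$ is therefore below $0.85$, uniformly in the parcel. Both $p$ and $z$ are then $\gtrsim e^{-\alpha t}$, so $a_t\asymp e^{-\alpha t}$ for all three species.

## 4 Closed flows

In this section $\chi_t=1$, and statements about $\zeta_q$ refer to almost every perturbation unless we say otherwise.

Suppose that $\lambda=t^{-1}\ln J_t$ and $\beta=-t^{-1}\ln a_t$ obey a joint large-deviation principle with rate function $G(\lambda,\beta)$. Both variables are bounded, so Varadhan's lemma gives $\Theta=\sup[s\lambda-q\beta-G]$. The theorem becomes

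$$\zeta_q=\min\Big\{q,\ \inf_{\lambda>0,\ \beta}\frac{q\beta+G(\lambda,\beta)}{\lambda}\Big\}.\tag{19}$$

This answers the question left by Hernández-García et al. (2002). It reduces to (1) when $\beta$ does not fluctuate. The form (6) remains valid when no large-deviation principle is available.

The transition takes place order by order, since $\zeta_q<q$ exactly when $\Theta(q,q)>0$. The function $\Theta(q,q)$ is convex and vanishes at $q=0$. So there is a critical order $q_c\in[0,\infty]$, with $\zeta_q=q$ up to $q_c$ and $\zeta_q<q$ above it. Define

$$\lambda_*=\limsup_{t\to\infty}\frac1t\ln\max_\Omega a_tJ_t .$$

Three situations can be distinguished.

- If $\lambda_*<0$, the bracket in (13) is bounded. The field is Lipschitz in $\Omega$, with no genericity assumption, and $q_c=\infty$.
- If $\lambda_*>0$, Lemma 2 with $\ell=e^{-\Lambda t}$ and $\epsilon=1$ gives $\Theta(q,q)\ge q\lambda_*-2m\Lambda$. Then $q_c<\infty$ and the field is not Lipschitz, even if $\lambda_F+\lambda_C<0$.
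- If $t^{-1}\ln J_t\to\lambda_F>0$ and $t^{-1}\ln a_t\to\lambda_C$ on a set of positive measure, Jensen's inequality gives $\Theta\ge q\lambda_C+s\lambda_F$. Hence $\zeta_q\le q|\lambda_C|/\lambda_F$, and $q_c=0$ when $\lambda_F+\lambda_C>0$.

The criterion of López et al. is thus sufficient for roughness at all orders, but smoothness is decided by $\lambda_*$.

Chemical fluctuations can change the answer qualitatively. Take an incompressible flow on the unit torus, with a fixed saddle point of rate $\lambda_0$, and put $\Lambda_v=\sup\|\nabla\mathbf v\|$. Let one substance decay at the rate $2\Lambda_v$, except in a small disc where the rate dips smoothly to $\lambda_0/2$ at the saddle. By incompressibility, the area average of the chemical exponent is minus the mean decay rate. Its modulus exceeds $\Lambda_v$, and hence every finite-time stretching rate. Equation (1), with this modulus as $b$, predicts $\zeta_q=q$ for all $q$. But the saddle gives $\lambda_*\ge\lambda_0/2>0$, so in fact $\zeta_q<q$ for all large $q$.

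For the plankton model on the closed jet, let $L(s)=\limsup t^{-1}\ln\int_\Omega J_t^s\,d\mathbf r$, which depends only on the flow and the window. By Sect. 3, for $\alpha\le0.025$ the three species share the exponents

$$\zeta_q=\sup\{s\in[0,q]:\ L(s)<q\alpha\},\tag{20}$$

however small $\sigma>0$ is. This holds in any window, including the transect $y=0.8$ examined by López et al. For their unperturbed source and any $\alpha\le0.25$, the right side of (20) is a lower bound for all three species. For larger $\alpha$, the memory of $P$ and $Z$ must be obtained from (18) and used in (5).

## 5 Open flows

Condition (A3) holds if all the fluid within a fixed distance of an entry point had one and the same composition a bounded time earlier. The field there comes from uniform data by a smooth evolution over a bounded time, so its gradient is bounded. At larger distances the inequality follows from the boundedness of $K$. This is the situation of a stream that arrives from a homogeneous upstream region and crosses the mixing zone once.

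Escape enters the formula through $\chi_t$. If $\int_\Omega\chi_t\,d\mathbf r\lesssim e^{-\kappa t}$, then

$$\Theta(q,q)\le-\kappa+q(\Lambda_v-b).$$

Thus $\zeta_q\ge q$ for all $q\le\kappa/\Lambda_v$, for every admissible source and however slow the kinetics. In a closed flow with $\lambda_F+\lambda_C>0$ all orders are rough. In an open flow with exponential escape, roughness is confined to the higher orders.

If the surviving fraction is $\asymp e^{-\kappa t}$, and the survivors have $J_t\asymp e^{\lambda t}$ and $a_t\asymp e^{-bt}$, the theorem gives $\zeta_q=\min\{q,(qb+\kappa)/\lambda\}$. This confirms the prediction of Neufeld et al. (2000) for that case.

Chemical fluctuations alter this form even when the stretching is uniform. Suppose that at each unit time step every surviving interval of a transect splits into two, each shorter by a factor $w>2$. Suppose that $J_t$ is multiplied by $w$ on both, and $a_t$ by $\varrho_1$ on one and $\varrho_2$ on the other. Then $e^{\Theta}=w^{s-1}(\varrho_1^q+\varrho_2^q)$, and

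$$\zeta_q=\min\big\{q,\ 1-\log_w(\varrho_1^q+\varrho_2^q)\big\}.$$

The second branch is strictly concave when $\varrho_1\ne\varrho_2$.

The open jet of López et al. is not literally covered. Its nutrient supply is not smooth and vanishes upstream, which makes (17) singular there.

## 6 Conclusions

The structure-function exponents of uniformly stable reacting fields in smooth flows are given by a single formula, Eq. (6). It accounts for the correlated fluctuations of stretching and chemical relaxation, and covers closed and open flows without hyperbolicity. The earlier formulas are the special cases in which one or both rates do not fluctuate. The hypotheses hold for the plankton model on the closed meandering jet with its original parameters.

For a prescribed steady source we have proved only the inequality $\zeta_q\ge s_q$. Equality uses the time-dependent perturbation (3), although its amplitude can be arbitrarily small. Whether a generic steady source suffices in a nonhyperbolic flow remains open. We have not evaluated $L(s)$ for the jet, nor treated diffusion or kinetics that is stable only on average.
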